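\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title[Additive functionals in all dimensions]{Nonequilibrium fluctuations and moderate deviations for additive functionals of the SSEP with Glauber dynamics in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
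We consider the diffusively accelerated symmetric simple exclusion process on the torus, superposed with an arbitrary finite-range Glauber dynamics. It starts from any product measure with a macroscopic profile, possibly a deterministic configuration. In every dimension, and for every local function, we prove an invariance principle for the additive functional and a sample path moderate deviation principle in the whole moderate range. No smallness condition is imposed on the flip rates. The proof rests on pointwise gradient estimates for the semigroup that are uniform in the configuration.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric simple exclusion process (SSEP) with Glauber dynamics combines fast stirring of particles with slow creation and annihilation. De Masi, Ferrari and Lebowitz \cite{DFL} showed that its density follows a reaction-diffusion equation. Its invariant measures are in general not explicit, which makes it a natural test case for fluctuation theory out of equilibrium.

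We are concerned with time integrals of local functions. For stationary exclusion processes, their fluctuations are well understood \cite{Kipnis,KV,Seth,GJ}, and Gu, Yang and Zhao \cite{GYZ} recently completed the picture for reversible speed-change models. Moderate deviation principles (MDP) in the stationary setting were obtained in \cite{GQ,ZhaoW}. Out of equilibrium, invariance principles are known for the occupation time of the SSEP, by Erhard, Franco and Xu \cite{EFX} for $d=1$ and by Xu and Zhao \cite{XZ} for $d\ge2$. Fontes and Xu \cite{FX} treated additive functionals of the weakly asymmetric process for $d=1$. Results on the density field obtained by the relative entropy method are limited to $d\le3$, see \cite{JM,LS}.

The closest work is that of Zhao \cite{Zhao}. It deals with one family of flip rates, with a small interaction parameter, started from the Bernoulli measure whose density is the zero of the reaction term. It proves convergence of the finite-dimensional distributions of the occupation time for $d=2$, and a sample path MDP for $d=1$. Four problems are left open there: tightness for $d=2$, fluctuations for $d\ge3$, moderate deviations for $d\geq2$, and moderate deviations for general additive functionals.

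Our first result, Theorem \ref{thm clt}, is an invariance principle in $C([0,T],\R)$ for all $d\ge1$. Our second result, Theorem \ref{thm mdp}, is the corresponding sample path MDP. Both hold for every local function, all nonnegative local flip rates, and all product initial measures with a profile. They contain the two main theorems of \cite{Zhao} and answer the four questions at the scale of the occupation time. To our knowledge, the nonequilibrium statements for general local functions in $d\ge2$ are new even without the Glauber part.

The proof uses neither relative entropy nor a logarithmic Sobolev inequality. We show that exchanging two neighbouring sites changes the semigroup, applied to a local function, by no more than the gradient of a heat kernel, whatever the configuration. The Doob martingale of the additive functional therefore has a deterministically bounded bracket, which gives a sub-Gaussian inequality with the correct variance. Applied to an approximation of the bracket itself, this inequality shows that the bracket converges superexponentially fast. Both theorems follow from the resulting asymptotics of the Laplace transform.

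Several ingredients are borrowed. Concentration of additive functionals through the Doob martingale is the method of Redig and V\"ollering \cite{RV}, who applied it to the SSEP. The comparison of the SSEP with independent walks by integration by parts is classical \cite{Liggett,FGL}, and gradient bounds for finitely many exclusion particles on $\Z$ appear in \cite{EFX}. The branching dual process comes from \cite{DFL}. Identity \eqref{interp} below is a form of the computation underlying \cite{JM}. What we add is the gradient estimate in the presence of flips, and its use to identify the bracket at the exponential scale.

Section \ref{sec model} describes the model and the results. Section \ref{sec prelim} contains the gradient and concentration estimates. Fluctuations are treated in Section \ref{sec fluct} and moderate deviations in Section \ref{sec mdp}. Two deterministic convergence statements are proved in the appendix.

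\section{Model and results}\label{sec model}

Let $\T_n^d=\Z^d/n\Z^d$ and $\Omega_n^d=\{0,1\}^{\T_n^d}$. A bond is a pair $b=\{x,y\}$ with $y=x+e_i$ for some $i$. We write $\eta^b$ for the configuration $\eta$ with $\eta_x,\eta_y$ exchanged, and $\eta^x$ for $\eta$ with $\eta_x$ flipped. Fix two functions $c\ge0$ and $f$ that depend only on the coordinates in a cube $\Lambda=\{-R,\dots,R\}^d$, $R\ge1$. Let $c_x$ be the translate of $c$ to $x$, and put $h_x=c_x(1-2\eta_x)$. The process $\eta(t)$ has generator $L_n=n^2L_n^{\rm ex}+L_n^{\rm r}$, where
\[
L_n^{\rm ex}g(\eta)=\sum_b[g(\eta^b)-g(\eta)],\qquad
L_n^{\rm r}g(\eta)=\sum_xc_x(\eta)[g(\eta^x)-g(\eta)].
\]

For $m:\T_n^d\to[0,1]$, let $\nu_m$ be the product measure with means $m(x)$, and let $\bar g(m)=\nu_m(g)$. For constant densities $\rho\in[0,1]$ set
\[
\varphi_f(\rho)=\nu_\rho(f),\quad F(\rho)=\nu_\rho(h_0),\quad G(\rho)=\nu_\rho(c),\quad\chi(\rho)=\rho(1-\rho).
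\]
The initial law is $\nu_{m_0}$, where $m_0=m_0^n$ satisfies
\begin{equation}\label{init}
n^{-d}\sum_xm_0(x)\delta_{x/n}\to\rho_0(u)\,du\quad\text{weakly on }\T^d.
\end{equation}
For $d=1$ only, we also assume that $n^{-1}\sum_x\chi(m_0(x))\delta_{x/n}\to v_0(u)\,du$ weakly. Thus $v_0=\chi(\rho_0)$ for a slowly varying measure, and $v_0=0$ for a deterministic configuration. We denote the law of the process by $\P$ and its expectation by $\E$, and we fix $T>0$.

Let $\rho(t,u)$ be the $[0,1]$-valued mild solution of $\partial_t\rho=\Delta\rho+F(\rho)$ with initial datum $\rho_0$. It is continuous for $t>0$. Its lattice version $m_t$ solves
\begin{equation}\label{rde}
\partial_tm_t(x)=n^2\Delta_{\rm D}m_t(x)+\bar h_x(m_t),
\end{equation}
where $\Delta_{\rm D}$ is the discrete Laplacian. It stays in $[0,1]$, because $\bar h_x(m)\ge0$ if $m(x)=0$ and $\bar h_x(m)\le0$ if $m(x)=1$. We study
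\[
\Gamma_f^n(t)=\beta_{d,n}\int_0^t\big[f(\eta(s))-\bar f(m_s)\big]ds,\qquad
\beta_{d,n}=\begin{cases}\sqrt n,&d=1,\\ n/\sqrt{\log n},&d=2,\\ n,&d\ge3.\end{cases}
\]

\begin{remark}
In \cite{Zhao}, $c(\eta)=(\alpha_0+\frac\lambda{2d}\sum_{|y|=1}\eta_y)(1-\eta_0)+\alpha_1\eta_0$ with $\alpha_0,\alpha_1>0$ and $|\lambda|$ small, and $m_0\equiv\rho_*$ with $F(\rho_*)=0$. Then $m_t\equiv\rho_*$, so $\Gamma^n_f$ is exactly the functional studied there. In general, Lemma \ref{lem loceq} shows that one may equally well center by $\E f(\eta(s))$.
\end{remark}

\subsection{Fluctuations}
We describe the limit by a quadratic form $V(\theta)$ on step functions $\theta:[0,T]\to\R$. For $d\ge2$, let
\[
V(\theta)=\int_0^T\theta(s)^2\sigma_f^2(\rho(s,0))\,ds,\qquad
\sigma_f^2(\rho)=\begin{cases}\chi(\rho)\varphi_f'(\rho)^2/\pi,&d=2,\\[2pt] 2\int_0^\infty\Cov_{\nu_\rho}(f,\mathfrak S_tf)\,dt,&d\ge3,\end{cases}
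\]
where $\mathfrak S_t$ is the semigroup of the SSEP on $\Z^d$ with rate one per bond. Let $\mathsf p_t$ be the kernel of $e^{t\Delta}$ on $\T^d$. For $d=1$, let $\mathsf H$ be the bounded solution of
\begin{equation}\label{Hcont}
\mathsf H(s,u)=\int_s^T\Big\{\theta(r)\varphi_f'(\rho(r,0))\,\mathsf p_{r-s}(u)+\mathsf p_{r-s}*\big(F'(\rho(r,\cdot))\mathsf H(r,\cdot)\big)(u)\Big\}dr,
\end{equation}
and set
\[
V(\theta)=\int_\T v_0(u)\mathsf H(0,u)^2du+\int_0^T\!\!\int_\T\big\{2\chi(\rho)(\partial_u\mathsf H)^2+G(\rho)\mathsf H^2\big\}\,du\,ds .
\]

\begin{theorem}\label{thm clt}
For every $d\ge1$, $\Gamma^n_f$ converges in distribution in $C([0,T],\R)$ to the centered Gaussian process $\Gamma_f$ with $\Gamma_f(0)=0$ and $\mathrm{Var}\big(\int_0^T\theta\,d\Gamma_f\big)=V(\theta)$. For $d\ge2$, this is the process
\[
\int_0^t\sigma_f(\rho(s,0))\,dB(s),
\]
where $B$ is a standard Brownian motion.
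\end{theorem}

For $d=2$ and $f=\eta_0$, this upgrades \cite[Theorem 2.8]{Zhao} to convergence of paths.

\subsection{Moderate deviations}
For $\gamma\in C([0,T],\R)$ with $\gamma(0)=0$, define
\[
\mathcal I(\gamma)=\sup_\theta\Big\{\int_0^T\theta\,d\gamma-\frac12V(\theta)\Big\},
\]
the supremum being over step functions. Put $\mathcal I(\gamma)=\infty$ if $\gamma(0)\ne0$.

\begin{theorem}\label{thm mdp}
Let $d\ge1$, $a_n\to\infty$ and $a_n/\beta_{d,n}\to0$. Then $\mathcal I$ is a good rate function, and for every Borel set $A\subset C([0,T],\R)$,
\[
-\inf_{A^\circ}\mathcal I\le\liminf_{n\to\infty}\frac{\log\P(\Gamma^n_f/a_n\in A)}{a_n^2}\le\limsup_{n\to\infty}\frac{\log\P(\Gamma^n_f/a_n\in A)}{a_n^2}\le-\inf_{\overline A}\mathcal I .
\]
For $d\ge2$, with the convention $0/0=0$,
\[
\mathcal I(\gamma)=\frac12\int_0^T\frac{\dot\gamma(s)^2}{\sigma_f^2(\rho(s,0))}\,ds
\]
if $\gamma$ is absolutely continuous with $\gamma(0)=0$, and $\mathcal I(\gamma)=\infty$ otherwise.
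\end{theorem}

\begin{remark}
The range of $a_n$ cannot be enlarged unless $V\equiv0$, since $|\Gamma^n_f|\le C\beta_{d,n}$. For $d=1$ the theorem contains \cite[Theorem 2.9 and Corollary 2.10]{Zhao}. There, the infimum over times in the rate function should be read as a supremum, and the factor $\varphi_f'(\rho_*)$ as its square. We do not study the finer scales that are relevant when $V\equiv0$.
\end{remark}

\section{Preliminaries}\label{sec prelim}

We write $\beta=\beta_{d,n}$, $P_t=e^{tL_n}$ and $S_t=e^{tn^2L_n^{\rm ex}}$, and $\|\cdot\|$ is the supremum norm. Times lie in $[0,T]$. Constants $C$ never depend on $n$ or on the initial measure.

For a function $m$ on $\T^d_n$ and a bond $b=\{x,y\}$, put $\nabla_bm=m(y)-m(x)$. For a function $g$ on $\Omega^d_n$, put
\[
D_bg(\eta)=g(\eta^b)-g(\eta),\qquad D_xg=g|_{\eta_x=1}-g|_{\eta_x=0}.
\]
Then $L^{\rm r}_ng=\sum_xh_xD_xg$. The function $\bar g$ is affine in each variable, and $\partial_x\bar g=\overline{D_xg}$.

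Every $g$ has a unique expansion $g=\sum_B\hat g(B)\eta_B$, where $\eta_B=\prod_{x\in B}\eta_x$. Let $\mathcal P_k$ be the set of functions of degree at most $k$, and let $\tn g=\sum_B|\hat g(B)|$. This norm is submultiplicative, dominates $\|g\|$, and does not increase under $S_t$.

\subsection{Random walk}
Let $p_t(x)$ be the kernel of $e^{tn^2\Delta_{\rm D}}$, and write $p_tm=p_t*m$. With $|x|$ the distance to the origin in the torus, define
\[
\ell_t=\sqrt{1+n^2t},\qquad w_t(x)=\frac{\ell_t^2}{(\ell_t+|x|)^{d+2}} .
\]
Note that $\ell_t\le Cn$. Discrete derivatives of order $j=0,1,2$ satisfy the standard bound
\begin{equation}\label{hk}
|\nabla^jp_t(x)|\le C\ell_t^{-j}w_t(x).
\end{equation}
On $\Z^d$ this follows by integrating by parts $d+2$ times in the Fourier representation. It passes to the torus by summing over images, as $\ell_t\le Cn$.

We have $w_t(x+y)\le Cw_t(x)$ for bounded $y$, and
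\begin{equation}\label{w}
\sum_xw_t(x)\le C,\qquad w_t\le\ell_t^{-d},\qquad w_s*w_t\le Cw_{s+t}.
\end{equation}
For the last bound, let $s\le t$. If $|x|\le\ell_t$ or $|x-y|\ge|x|/2$, then $w_t(x-y)\le Cw_t(x)$. Otherwise $w_s(y)\le Cw_t(x)$. Finally, since $n^2dt=2\ell_t\,d\ell_t$,
\begin{equation}\label{ints}
n^2\int_0^t\ell_s^{-1}ds\le2\ell_t,\qquad\int_0^t\ell_s^{-1}ds\le\frac{2t}{\ell_t},\qquad\int_0^T\ell_s^{-d}ds\le C\beta^{-2}.
\end{equation}

\subsection{Product measures}
Exchanging $m(x)$ and $m(y)$ across a bond $b=\{x,y\}$ changes $\bar g(m)$ by $\nabla_bm\,(\partial_x-\partial_y)\bar g-(\nabla_bm)^2\partial_x\partial_y\bar g$. Also $\nu_m(h_xD_xg)=\bar h_x\partial_x\bar g+\Cov_{\nu_m}(h_x,D_xg)$. Differentiating $s\mapsto\nu_{m_s}(P_{t-s}g)$ and using \eqref{rde}, we therefore get, for any $m_0$,
\begin{multline}\label{interp}
\nu_{m_0}(P_tg)-\bar g(m_t)=\int_0^t\Big\{-n^2\sum_{b=\{x,y\}}(\nabla_bm_s)^2\,\nu_{m_s}(D_xD_yP_{t-s}g)\\
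+\sum_x\Cov_{\nu_{m_s}}(h_x,D_xP_{t-s}g)\Big\}ds .
\end{multline}
Taking $c=0$ and $m_0=\eta$ gives $S_tg(\eta)=\bar g(p_t\eta)-R_tg(\eta)$, where
\begin{equation}\label{R}
R_tg(\eta)=n^2\int_0^t\sum_{b=\{x,y\}}(\nabla_bp_s\eta)^2\,\nu_{p_s\eta}(D_xD_yS_{t-s}g)\,ds .
\end{equation}
If $g_1$ depends only on the sites of $A$, then setting these sites to zero in $g_2$ shows that
\begin{equation}\label{cov}
|\Cov_{\nu_m}(g_1,g_2)|\le2\|g_1\|\sum_{y\in A}\|D_yg_2\| .
\end{equation}

\subsection{Dual process}
Let $g$ depend only on the sites of $A$, with $|A|=k$ and $\|g\|\le1$. Put
\[
W_t(x)=\sum_{a\in A}w_t(x-a).
\]
We define a Markov process $(g_t,A_t)$ started from $(g,A)$, with law $\mathbf P$ and expectation $\mathbf E$.
\begin{itemize}
\item Each bond $b$ rings at rate $n^2$. Then $g_t$ becomes $g_t+D_bg_t$, and $A_t$ becomes its image under the transposition $b$.
\item Each $x\in A_t$ rings at rate $\|c\|$. Then $g_t$ becomes $g_t+\|c\|^{-1}h_xD_xg_t$, and $A_t$ becomes $A_t\cup(x+\Lambda)$.
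\end{itemize}
The second update is a convex combination of $g_t(\eta)$ and $g_t(\eta^x)$. Hence $\|g_t\|\le1$, and $g_t$ depends only on the sites of $A_t$. Since $\partial_t\mathbf Eg_t=L_n\mathbf Eg_t$, we have $P_tg=\mathbf Eg_t$.

The function $\Psi_t(x)=\mathbf E[|A_t|^3\mathbf 1\{x\in A_t\}]$ satisfies
\[
\partial_t\Psi_t\le n^2\Delta_{\rm D}\Psi_t+C\,\mathbf 1_\Lambda*\Psi_t .
\]
Indeed, exchanges preserve $|A_t|$. A ring at $y$ increases $|A_t|^3\mathbf 1\{x\in A_t\}$ by at most $C|A_t|^2\mathbf 1\{x\in A_t\}+C|A_t|^3\mathbf 1\{y\in x+\Lambda\}$. The kernel $\sum_j(Ct)^j\mathbf 1_\Lambda^{*j}/j!$ is bounded by $Cw_0$. So by comparison and \eqref{w},
\begin{equation}\label{Psi}
\Psi_t(x)\le Ck^3W_t(x).
\end{equation}

Without the site clocks, the same construction represents $S_tg$, and $A_t$ is an SSEP. Put $q_t=p_t\mathbf 1_A\le CW_t$. Liggett's inequality \cite[Proposition VIII.1.7]{Liggett} states that $\mathbf P(B\subset A_t)\le\prod_{x\in B}q_t(x)$. It also follows from \eqref{R}, since $R_t\eta_B\ge0$. Thus, for distinct sites,
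\begin{equation}\label{DS}
\|D_{x_1}\cdots D_{x_j}S_tg\|\le2^jq_t(x_1)\cdots q_t(x_j).
\end{equation}

\subsection{Gradient estimates}
Let $g$, $A$, $k$ be as above, and let $e=\{z,z'\}$ be a bond. Write $J(g)=\sum_x\sum_{y\in x+\Lambda}\|D_xD_yg\|$, and recall that $D_xD_x=0$.

\begin{lemma}\label{lem ssep}
With $C$ independent of $k$,
\[
\|D_eR_tg\|\le Ck^2\ell_t^{-(d\wedge2)}W_t(z),\qquad\|D_eS_tg\|\le Ck^2\ell_t^{-1}W_t(z),\qquad J(S_tg)\le Ck^2\ell_t^{-d}.
\]
\end{lemma}

\begin{proof}
The last bound follows from \eqref{DS}, since $\sum_xq_t(x)=k$ and $q_t\le Ck\ell_t^{-d}$.

Fix $\eta$, and put $m=p_s\eta$, $m'=p_s\eta^e$ and $r=t-s$. By \eqref{hk}, for $b=\{x,y\}$,
\begin{gather*}
|\nabla_bm|+|\nabla_bm'|\le C\ell_s^{-1},\qquad|m'(x)-m(x)|\le C\ell_s^{-1}w_s(x-z),\\
|\nabla_bm'-\nabla_bm|\le C\ell_s^{-2}w_s(x-z).
\end{gather*}
In the sum in \eqref{R}, replace $m$ by $m'$ first in the square and then in the measure. By \eqref{DS} and \eqref{w}, the sum changes by at most
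\[
C\ell_s^{-3}\sum_{b=\{x,y\}}q_r(x)q_r(y)\Big\{w_s(x-z)+\sum_{x'}w_s(x'-z)q_r(x')\Big\}\le Ck^2\ell_s^{-3}\ell_r^{-d}W_t(z).
\]
Splitting the time integral at $t/2$ gives $n^2\int_0^t\ell_s^{-3}\ell_{t-s}^{-d}ds\le C(\ell_t^{-d}+\ell_t^{-2})$. This proves the first bound. The second follows, because $|\partial_a\bar g|\le2\cdot\mathbf 1_A(a)$ implies $|\bar g(p_t\eta^e)-\bar g(p_t\eta)|\le C\ell_t^{-1}W_t(z)$.
\end{proof}

\begin{lemma}\label{lem grad}
With $C$ depending on $k$ but not otherwise on $A$,
\begin{gather*}
\|D_e(P_t-S_t)g\|\le Ct\,\ell_t^{-1}W_t(z),\qquad\|D_eP_tg\|\le C\ell_t^{-1}W_t(z),\\
\|D_zP_tg\|\le CW_t(z),\qquad J(P_tg)\le C(\ell_t^{-d}+\beta^{-2}).
\end{gather*}
\end{lemma}

\begin{proof}
Since $\|D_zP_tg\|\le2\mathbf P(z\in A_t)$, the third bound follows from \eqref{Psi}. By Duhamel's formula,
\[
(P_t-S_t)g=\int_0^t\mathbf E\big[S_{t-s}L_n^{\rm r}g_s\big]ds .
\]
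The function $L^{\rm r}_ng_s$ depends only on the sites of $A_s+\Lambda$ and is bounded by $C|A_s|$. Lemma \ref{lem ssep} and \eqref{Psi} give
\begin{gather*}
\mathbf E\|D_eS_{t-s}L^{\rm r}_ng_s\|\le C\ell_{t-s}^{-1}(w_{t-s}*\Psi_s)(z)\le C\ell_{t-s}^{-1}W_t(z),\\
\mathbf E\,J(S_{t-s}L^{\rm r}_ng_s)\le C\ell_{t-s}^{-d}\,\mathbf E|A_s|^3\le C\ell_{t-s}^{-d}.
\end{gather*}
Integrate in $s$ using \eqref{ints}, and add the bounds of Lemma \ref{lem ssep} for $S_tg$.
\end{proof}

\subsection{Local equilibrium}

\begin{lemma}\label{lem loceq}
{\rm(i)} For every $m_0$, we have $|\nabla_bm_t|\le C/\ell_t$. Under \eqref{init}, $\max_x|m_t(x)-\rho(t,x/n)|\to0$ for each $t>0$.

{\rm(ii)} For every $m_0$ and $g\in\mathcal P_k$, we have $|\nu_{m_0}(P_tg)-\bar g(m_t)|\le\tn g\,\eps_n(t)$. Here $\eps_n$ does not depend on $m_0$ or $g$, and for each $\delta>0$,
\[
\int_0^T\eps_n(t)\,dt\le\frac{C\log n}{\beta^2},\qquad\sup_{\delta\le t\le T}\eps_n(t)\le\frac{C_\delta\log n}{\beta^2}.
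\]
\end{lemma}

\begin{proof}
Part (i) is proved in Appendix \ref{app m}. For (ii) it suffices to take $g=\eta_B$. By (i), \eqref{cov} and $\ell_s\le Cn$, the integrand in \eqref{interp} is at most $Cn^2\ell_s^{-2}J(P_{t-s}g)$ in absolute value. So we may take
\[
\eps_n(t)=C\int_0^tn^2\ell_s^{-2}\big(\ell_{t-s}^{-d}+\beta^{-2}\big)ds .
\]
Now use $n^2\int_0^T\ell_s^{-2}ds\le C\log n$ and \eqref{ints}. For the first bound apply Fubini's theorem, and for the second split the integral at $t/2$.
\end{proof}

In particular,
\begin{equation}\label{mean}
\sup_{t\le T}|\E\,\Gamma^n_f(t)|\le C\beta^{-1}\log n\to0 .
\end{equation}

\subsection{Concentration}
For a bounded measurable family $U=(U_s)_{s\le T}$ of functions on $\Omega^d_n$, define
\begin{align*}
M^U&=\sum_{0<s\le T}\big[U_s(\eta(s))-U_s(\eta(s-))\big]-\int_0^TL_nU_s(\eta(s))\,ds,\\
N^U&=U_0(\eta(0))-\E U_0(\eta(0))+M^U,\\
K^U&=\int_0^T\Big\{n^2\sum_b\psi(D_bU_s)+\sum_xc_x\,\psi\big((1-2\eta_x)D_xU_s\big)\Big\}(\eta(s))\,ds,
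\end{align*}
where $\psi(r)=e^r-1-r$. The usual exponential martingale gives
\begin{equation}\label{expm}
\E\big[e^{M^U-K^U}\,\big|\,\eta(0)\big]=1 .
\end{equation}
Put $\mathcal E(g)=n^2\sum_b\|D_bg\|^2+\sum_x\|D_xg\|^2$. Suppose that $\|D_xU_s\|\le C_0$ for all $x$ and $s$. Then $\|D_bU_s\|\le2C_0$, so $K^U\le C\int_0^T\mathcal E(U_s)ds$ with $C$ depending on $C_0$. Recall McDiarmid's inequality, $\log\nu_m(e^{g-\bar g(m)})\le\frac18\sum_x\|D_xg\|^2$. Together with \eqref{expm}, it yields
\begin{equation}\label{mg}
\log\E e^{M^U}\le C\int_0^T\mathcal E(U_s)ds,\qquad\log\E e^{N^U}\le C\sum_x\|D_xU_0\|^2+C\int_0^T\mathcal E(U_s)ds .
\end{equation}
By Dynkin's formula, for $r'\le r$,
\begin{equation}\label{dynkin}
g(\eta(r))-P_{r-r'}g(\eta(r'))=M^U\quad\text{with}\quad U_s=\mathbf 1\{r'<s\le r\}P_{r-s}g .
\end{equation}

Let $g,g'\in\mathcal P_k$ have norm $\tn\cdot$ at most one. Apply Lemma \ref{lem grad} to each monomial, and use \eqref{w} and $\ell_t\le Cn$. This gives $\|D_xP_tg\|\le C\ell_t^{-d}$ and
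\begin{equation}\label{bil}
n^2\sum_b\|D_bP_tg\|\,\|D_bP_{t'}g'\|+\sum_x\|D_xP_tg\|\,\|D_xP_{t'}g'\|\le Cn^2\ell_t^{-1}\ell_{t'}^{-d-1}.
\end{equation}
Now let $U_s=\int_s^{(s+\eps)\wedge T}P_{r-s}g_r\,dr$ with $g_r\in\mathcal P_k$, $\tn{g_r}\le1$ and $\eps\le T$. Integrating \eqref{bil} over $t<t'\le\eps$ and using \eqref{ints}, we find
\begin{equation}\label{EU}
\|D_xU_s\|\le C\beta^{-2},\qquad\mathcal E(U_s)\le C\int_0^\eps\ell_t^{-d}dt .
\end{equation}

\begin{proposition}\label{prop conc}
There is a constant $C$, depending only on $d,c,k,T$, such that for every bounded measurable family $g_s\in\mathcal P_k$,
\[
\log\E\exp\Big\{\int_0^T\big[g_s(\eta(s))-\E g_s(\eta(s))\big]ds\Big\}\le\frac C{\beta^2}\int_0^T\tn{g_s}^2ds .
\]
\end{proposition}

\begin{proof}
Put $\omega(s)=\tn{g_s}$. The times with $\omega(s)>\beta^2$ contribute at most $2\beta^{-2}\int\omega^2$ to the exponent, so we may assume $\omega\le\beta^2$. By \eqref{dynkin}, the exponent equals $N^U$ with $U_s=\int_s^TP_{r-s}g_r\,dr$. We have $\|D_xU_s\|\le C$ by \eqref{ints}. For $r<r'$,
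\[
n^2\int_0^r\ell_{r-s}^{-1}\ell_{r'-s}^{-d-1}ds\le\int_0^\infty\tau^{-1/2}(\ell_{r'-r}^2+\tau)^{-(d+1)/2}d\tau=C\ell_{r'-r}^{-d}.
\]
Also $\sum_x\|D_xP_rg_r\|\,\|D_xP_{r'}g_{r'}\|\le C\omega(r)\omega(r')\ell_{r'-r}^{-d}$. So \eqref{mg} and \eqref{bil} give
\[
\log\E e^{N^U}\le C\iint\omega(r)\omega(r')\ell_{|r-r'|}^{-d}\,dr\,dr' .
\]
Conclude by $2\omega(r)\omega(r')\le\omega(r)^2+\omega(r')^2$ and \eqref{ints}.
\end{proof}

Suppose that $\tn{g_s}$ is bounded uniformly in $s$ and $n$. By Chernoff's bound and Lemma \ref{lem loceq}(ii), for each $\delta>0$ there is $\kappa>0$ such that, for large $n$,
\begin{equation}\label{ld}
\P\Big(\Big|\int_0^T\big[g_s(\eta(s))-\bar g_s(m_s)\big]ds\Big|>\delta\Big)\le2e^{-\kappa\beta^2}.
\end{equation}

\section{Fluctuations}\label{sec fluct}

Throughout this section, $\theta$ is a step function, $a_n\ge1$ and $a_n/\beta\to0$. The choice $a_n\equiv1$ is allowed. Both theorems will be deduced from the next statement.

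\begin{proposition}\label{prop laplace}
For every $d\geq1$,
\[
\lim_{n\to\infty}\frac1{a_n^2}\log\E\exp\Big\{a_n\int_0^T\theta\,d\Gamma^n_f\Big\}=\frac12V(\theta).
\]
\end{proposition}

\subsection{The martingale term}
Given a family $U=U^n$, set
\[
Q_s=n^2\sum_b(D_bU_s)^2+\sum_xc_x(D_xU_s)^2 .
\]

\begin{lemma}\label{lem crit}
Assume that
\begin{itemize}
\item[(a)] $\|D_xU_s\|\le C/\beta$ and $\mathcal E(U_s)\le C$ for all $x$ and $s$;
\item[(b)] $a_n^{-2}\log\E\exp\{a_n[U_0(\eta(0))-\E U_0(\eta(0))]\}\to V_0/2$;
\item[(c)] for each $\delta>0$ there is $\kappa>0$ such that, for large $n$, the event
\[
\mathcal B=\Big\{\Big|\int_0^TQ_s(\eta(s))ds-V_1\Big|>\delta\Big\}
\]
has probability at most $2e^{-\kappa\beta^2}$.
\end{itemize}
Then $a_n^{-2}\log\E e^{a_nN^U}\to(V_0+V_1)/2$.
\end{lemma}

\begin{proof}
By (a), the jumps of $a_nU$ tend to zero uniformly. Hence, uniformly over paths,
\[
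K^{a_nU}=(1+o(1))\frac{a_n^2}2\int_0^TQ_s(\eta(s))ds .
\]
Let $Z=\exp\{a_nN^U-K^{a_nU}\}$, so that $Z\le e^{a_nN^U}$. By \eqref{expm}, Jensen's inequality and (b), we have $\E Z\ge1$ and $a_n^{-2}\log\E Z\to V_0/2$. By the Cauchy--Schwarz inequality, \eqref{mg} and (c),
\[
\E[Z;\mathcal B]\le\E[e^{a_nN^U};\mathcal B]\le2e^{Ca_n^2-\kappa\beta^2/2}\to0 .
\]
Outside $\mathcal B$ we have $e^{a_nN^U}=Z\exp\{a_n^2(V_1/2+O(\delta)+o(1))\}$. Take expectations, and let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Removing the flips when $d\ge2$}
For $d\ge2$ we take
\[
U_s=\beta\int_0^{T-s}\theta(s+t)P_tf\,dt .
\]
By \eqref{dynkin} and \eqref{mean}, $\int\theta\,d\Gamma^n_f=N^U+o(1)$ with a deterministic error. Condition (a) follows from \eqref{EU}.

Note that $\|w_t\|_{\ell^2}\le C\ell_t^{-d/2}$, and that $\iota_n:=\beta\int_0^T\ell_t^{-d/2}dt\to0$ for $d\ge2$. By Lemma \ref{lem grad} and Minkowski's inequality, $\sum_x\|D_xU_s\|^2\le C\iota_n^2$. Hence (b) holds with $V_0=0$, by McDiarmid's inequality, and the second sum in $Q_s$ is $o(1)$. In the same way, since $nt/\ell_t\le\sqrt T$, the $\ell^2$ norm in $b$ of $n\beta\int_0^T\|D_b(P_t-S_t)f\|dt$ is at most $C\iota_n$. As $Q_s\le C$, we obtain, uniformly in $s$ and $\eta$,
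\begin{equation}\label{QS}
Q_s=n^2\beta^2\sum_b\Big(\int_0^{T-s}\theta(s+t)D_bS_tf\,dt\Big)^2+o(1).
\end{equation}

It remains to check (c) with $V_1=V(\theta)$. Call $s$ \emph{regular} if $s+1/\log n<T$ and $\theta$ is constant on $[s,s+1/\log n]$. The other times have Lebesgue measure $o(1)$ and can be ignored.

\subsection{The case $d\ge3$}
Fix $K\ge1$, and set
\[
v=n^2\int_0^{K/n^2}S_tf\,dt,\qquad\widetilde Q=\sum_b(D_bv)^2 .
\]
By Lemma \ref{lem ssep}, the times $t\ge K/n^2$ contribute at most $Cn^2\int_{K/n^2}^T\ell_t^{-1-d/2}dt\le CK^{-1/4}$ to the $\ell^2$ norm in \eqref{QS}. So, for regular $s$,
\begin{equation}\label{Q3}
\|Q_s-\theta(s)^2\widetilde Q\|\le CK^{-1/4}+o(1).
\end{equation}
Since $\sum_b\tn{D_b\eta_B}\le4d|B|$, we have $\widetilde Q\in\mathcal P_{2|\Lambda|}$ and $\tn{\widetilde Q}\le CK^2$. Thus \eqref{ld} applies to $\theta(s)^2\widetilde Q$, and we only need its mean under $\nu_{m_s}$.

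In the dual representation of $S_tf$, the function $D_bf_t$ vanishes for all but $2d|\Lambda|$ bonds. It depends only on sites within distance one of $A_t$. Since $w_t\le(1+K)w_0$ for $t\le K/n^2$, it follows that
\[
\|D_x\widetilde Q\|\le2\max_b\|D_bv\|\sum_b\|D_xD_bv\|\le C_Kw_0(x).
\]
Fix $s>0$ and write $\rho=\rho(s,0)$. By Lemma \ref{lem loceq}(i),
\[
|\nu_{m_s}(\widetilde Q)-\nu_\rho(\widetilde Q)|\le C_K\sum_xw_0(x)|m_s(x)-\rho|\to0 .
\]
Let $\mathcal C_n(t)=\Cov_{\nu_\rho}(f,S_{t/n^2}f)$. The SSEP is reversible for $\nu_\rho$, and $-L_n^{\rm ex}v=f-S_{K/n^2}f$. Therefore
\[
\nu_\rho(\widetilde Q)=-2\nu_\rho(vL_n^{\rm ex}v)=2\int_0^K\big[\mathcal C_n(t)-\mathcal C_n(t+K)\big]dt .
\]
For fixed $t$ we have $\mathcal C_n(t)\to\Cov_{\nu_\rho}(f,\mathfrak S_tf)$, because the probability that the dual set travels a distance of order $n$ tends to zero. By \eqref{cov} and \eqref{DS}, $|\mathcal C_n(t)|\le C(1+t)^{-d/2}$. Hence the integral defining $\sigma_f^2$ converges, uniformly in $\rho$, and
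\[
\Big|\lim_{n\to\infty}\nu_{m_s}(\widetilde Q)-\sigma_f^2(\rho(s,0))\Big|\le CK^{-1/2}.
\]
Given $\delta$, choose $K$ large. Then \eqref{Q3}, \eqref{ld} and bounded convergence in $s$ give (c).

\subsection{The case $d=2$}
Let $b=\{x,y\}$ and $a\in\Lambda$. By \eqref{hk},
\[
p_t\eta^b(a)-p_t\eta(a)=(\eta_x-\eta_y)\nabla_bp_t+O(\ell_t^{-2}w_t(x)).
\]
Moreover, $p_t\eta(a)$ and $p_t\eta^b(a)$ are both within $C/\ell_t$ of $p_t\eta(0)$. At a constant profile $\rho$ we have $\sum_a\partial_a\bar f=\varphi_f'(\rho)$. So the mean value theorem and the bound on $R_tf$ in Lemma \ref{lem ssep} give
\[
D_bS_tf(\eta)=(\eta_x-\eta_y)\,\varphi_f'(p_t\eta(0))\,\nabla_bp_t+O(\ell_t^{-2}w_t(x)).
\]
The error contributes at most $Cn\beta\int_0^T\ell_t^{-3}dt\le C/\sqrt{\log n}$ to the $\ell^2$ norm in \eqref{QS}.

Let $I=[t_-,t_+]$, with $t_-=n^{-2}\log n$ and $t_+=1/\log n$. The times outside $I$ contribute at most
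\[
Cn\beta\int_{[0,T]\setminus I}\ell_t^{-2}dt\le C\frac{\log\log n}{\sqrt{\log n}} .
\]
Hence, for regular $s$, we have $\|Q_s-\theta(s)^2\widetilde Q\|=o(1)$, where
\[
\widetilde Q(\eta)=n^2\beta^2\sum_{b=\{x,y\}}(\eta_x-\eta_y)^2\Big(\int_I\varphi_f'(p_t\eta(0))\nabla_bp_t\,dt\Big)^2 .
\]
By \eqref{hk},
\[
\zeta_b:=n\beta\int_I|\nabla_bp_t|\,dt\le\frac C{\sqrt{\log n}}\int_1^\infty\frac{\ell^2\,d\ell}{(\ell+|x|)^4}\le\frac C{(1+|x|)\sqrt{\log n}} .
\]
So $\sum_b\zeta_b^2\le C$, and for each $\eps>0$ the part of this sum with $|x|\ge\eps n$ tends to zero. The linear function $\eta\mapsto p_t\eta(0)$ has norm $\tn\cdot$ equal to one, and $\varphi_f'$ is a polynomial. Hence $\widetilde Q$ has bounded degree and $\tn{\widetilde Q}\le C$, so \eqref{ld} applies.

Fix $s>0$ and write $\rho=\rho(s,0)$. Uniformly in $t\in I$, the variable $p_t\eta(0)$ has variance $O(1/\log n)$ under $\nu_{m_s}$, and its mean tends to $\rho$ by Lemma \ref{lem loceq}(i). So we may replace $\varphi_f'(p_t\eta(0))$ by $\varphi_f'(\rho)$. The weights $\zeta_b^2$ concentrate on $|x|=o(n)$, so we may then replace $(\eta_x-\eta_y)^2$ by $2\chi(\rho)$. With $\phi=\int_Ip_t\,dt$, this yields
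\[
\nu_{m_s}(\widetilde Q)=2\chi(\rho)\varphi_f'(\rho)^2\,\beta^2n^2\sum_b(\nabla_b\phi)^2+o(1).
\]
By the local limit theorem, $4\pi n^2t\,p_t(0)\to1$ uniformly on $[t_-,2t_+]$. Since $-n^2\Delta_{\rm D}\phi=p_{t_-}-p_{t_+}$, summation by parts gives
\[
n^2\sum_b(\nabla_b\phi)^2=\int_I\big[p_{t+t_-}(0)-p_{t+t_+}(0)\big]dt=(1+o(1))\frac{\log n}{2\pi n^2}.
\]
Thus $\nu_{m_s}(\widetilde Q)\to\sigma_f^2(\rho(s,0))$, and (c) follows as before. Proposition \ref{prop laplace} is proved for $d\ge2$.

\subsection{The case $d=1$}
Here the flips contribute to the limit, and we linearize around $m_s$. Define
\[
\Pi_sg=g-\bar g(m_s)-\sum_x\partial_x\bar g(m_s)(\eta_x-m_s(x)).
\]
For $g\in\mathcal P_k$ we have $\tn{\Pi_sg}\le C\tn g$ and $\nu_{m_s}(\Pi_sg)=0$. The next lemma is a local Boltzmann--Gibbs principle, in the sense of \cite{GJ}, at the exponential scale.

\begin{lemma}\label{lem bg}
Let $g_s=g_s^n\in\mathcal P_k$, with $\tn{g_s}$ bounded uniformly in $s$ and $n$. Put $X=\sqrt n\int_0^T\Pi_sg_s(\eta(s))ds$. Then $\limsup_na_n^{-2}\log\E e^{a_nX}\le0$.
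\end{lemma}

\begin{proof}
Fix $\eps\in(0,T)$ and write $X=X_1+X_2+X_3$, where
\[
X_1=\sqrt n\int_0^\eps\Pi_rg_r(\eta(r))dr,\qquad X_3=\sqrt n\int_\eps^T(P_\eps\Pi_rg_r)(\eta(r-\eps))dr .
\]
By Proposition \ref{prop conc} and Lemma \ref{lem loceq}(ii), $\log\E e^{3a_nX_1}\le C\eps a_n^2+o(a_n)$. By \eqref{dynkin}, $X_2=M^U$ with
\[
U_s=\sqrt n\int_{s\vee\eps}^{(s+\eps)\wedge T}P_{r-s}\Pi_rg_r\,dr .
\]
So \eqref{EU} and \eqref{mg} give $\log\E e^{3a_nX_2}\le C\sqrt\eps\,a_n^2$.

We turn to $X_3$. For $r\ge\eps$, put $Y_{r,x}=(P_\eps\eta_x)(\eta(r-\eps))-\E\eta_x(r)$. Then $Y_{r,x}=N^U$ with $U_s=\mathbf 1\{s\le r-\eps\}P_{r-s}\eta_x$. For $t\ge\eps$, \eqref{bil} and the line preceding it show that $\mathcal E(P_t\eta_x)$ and $\|D_yP_t\eta_x\|$ are at most $C_\eps/n$. So \eqref{mg} gives
\[
\log\E e^{\xi Y_{r,x}}\le C_\eps\xi^2/n\qquad\text{for }|\xi|\le n .
\]
The same bound holds for $|\xi|>n$, as $|Y_{r,x}|\le1$. Consequently there is $\kappa_\eps>0$ such that
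\begin{equation}\label{Y}
\E\exp\{\kappa_\eps nY_{r,x}^2\}\le2\quad\text{for all }r\ge\eps\text{ and all }x .
\end{equation}

Let $m'$ be the solution of \eqref{rde} at time $\eps$ with initial datum $\eta(r-\eps)$. By Lemma \ref{lem loceq}(ii), for $|B|\le k$, the identities
\[
(P_\eps\Pi_r\eta_B)(\eta(r-\eps))=\overline{\Pi_r\eta_B}(m'),\qquad m'(x)-m_r(x)=Y_{r,x}
\]
hold up to errors bounded by $C_\eps n^{-1}\log n$. By Taylor's formula,
\[
|\overline{\Pi_r\eta_B}(m')|\le C\sum_{x\in B}(m'(x)-m_r(x))^2 .
\]
Expanding $g_r$ in monomials, we get $|X_3|\le C\sqrt n\int Y_{r,x}^2\,\mu(dr,dx)+o(1)$. Here $\mu$ is a deterministic probability measure, and the error is bounded deterministically. Since $a_n\sqrt n=o(n)$, Jensen's inequality and \eqref{Y} give $\log\E e^{3a_nX_3}\le o(a_n)$.

To finish, apply H\"older's inequality to the three terms, and let $n\to\infty$ and then $\eps\to0$.
\end{proof}

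Let $H$ solve the backward linear equation
\begin{equation}\label{Hdisc}
-\partial_sH_s(x)=n^2\Delta_{\rm D}H_s(x)+\sum_y\partial_x\bar h_y(m_s)H_s(y)+n\,\theta(s)\,\partial_x\bar f(m_s),\qquad H_T=0 .
\end{equation}
In Appendix \ref{app H} we check that, for $b=\{x,x+1\}$,
\begin{equation}\label{Hbound}
|H_s(x)|\le C,\qquad n|\nabla_bH_s|\le C\log\frac{2n}{1+|x|},
\end{equation}
and that, for each $s$ and each $u\ne0$,
\begin{equation}\label{Hconv}
\max_x|H_s(x)-\mathsf H(s,x/n)|\to0,\qquad n\big[H_s(\lfloor nu\rfloor+1)-H_s(\lfloor nu\rfloor)\big]\to\partial_u\mathsf H(s,u).
\end{equation}

Take $U_s(\eta)=n^{-1/2}\sum_xH_s(x)(\eta_x-m_s(x))$. By \eqref{rde} and \eqref{Hdisc},
\[
(\partial_s+L_n)U_s=-\sqrt n\,\theta(s)\big[f-\bar f(m_s)\big]+\sqrt n\,\Pi_sg_s,\qquad g_s=\theta(s)f+\frac1n\sum_yH_s(y)h_y .
\]
Since $U_T=0$ and $\E U_0(\eta(0))=0$, Dynkin's formula gives
\[
\int_0^T\theta\,d\Gamma_f^n=N^U+X,
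\]
with $X$ as in Lemma \ref{lem bg}. The norms $\tn{g_s}$ are bounded by \eqref{Hbound}.

We verify the conditions of Lemma \ref{lem crit}. Condition (a) follows from \eqref{Hbound}. By independence,
\[
\log\E e^{a_nU_0(\eta(0))}=\frac{a_n^2}{2n}\sum_x\chi(m_0(x))H_0(x)^2+O(a_n^3/\sqrt n).
\]
So (b) holds with $V_0=\int v_0\,\mathsf H(0,\cdot)^2$. Next,
\[
Q_s=\frac1n\sum_{b=\{x,y\}}(n\nabla_bH_s)^2(\eta_x-\eta_y)^2+\frac1n\sum_xH_s(x)^2c_x
\]
has bounded degree and bounded norm $\tn\cdot$. By \eqref{Hbound}, \eqref{Hconv}, Lemma \ref{lem loceq}(i) and dominated convergence, $\int_0^T\nu_{m_s}(Q_s)ds\to V(\theta)-V_0$. So \eqref{ld} gives (c).

Replacing $\theta$ by $\xi\theta$, we have shown that, for every real $\xi$,
\[
a_n^{-2}\log\E e^{\xi a_nN^U}\to\xi^2V(\theta)/2,\qquad\limsup_na_n^{-2}\log\E e^{\xi a_nX}\le0 .
\]
For conjugate exponents $p,q>1$, H\"older's inequality gives
\begin{align*}
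\log\E e^{a_n(N^U+X)}&\le\tfrac1p\log\E e^{pa_nN^U}+\tfrac1q\log\E e^{qa_nX},\\
\log\E e^{a_n(N^U+X)}&\ge p\log\E e^{a_nN^U/p}-\tfrac pq\log\E e^{-qa_nX/p}.
\end{align*}
Divide by $a_n^2$, and let $n\to\infty$ and then $p\downarrow1$. This proves Proposition \ref{prop laplace} for $d=1$.

\subsection{Proof of Theorem \ref{thm clt}}
Use Proposition \ref{prop laplace} with $a_n\equiv1$ and $\theta=\sum_i\xi_i\mathbf 1_{[0,t_i]}$. The moment generating functions of the finite-dimensional distributions converge to the Gaussian ones, so these distributions converge.

For tightness, let $\widehat\Gamma^n=\Gamma^n_f-\E\Gamma^n_f$. By Proposition \ref{prop conc}, for all real $\xi$,
\[
\log\E e^{\xi(\widehat\Gamma^n(t)-\widehat\Gamma^n(s))}\le C\xi^2|t-s| .
\]
Hence the increment over a dyadic interval of length $T2^{-j}$ exceeds $r2^{-j/3}$ in absolute value with probability at most $2\exp\{-r^22^{j/3}/C\}$. Sum over all dyadic intervals and chain the increments. This gives, uniformly in $n$,
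\begin{equation}\label{holder}
\P\Big(\sup_{s\ne t}\frac{|\widehat\Gamma^n(t)-\widehat\Gamma^n(s)|}{|t-s|^{1/3}}>r\Big)\le Ce^{-r^2/C},\qquad r>0 .
\end{equation}
By the Arzel\`a--Ascoli theorem, $\widehat\Gamma^n$ is tight, and \eqref{mean} completes the proof. \qed

\section{Moderate deviations}\label{sec mdp}

Now $a_n\to\infty$ and $a_n/\beta\to0$. By \eqref{mean}, $\Gamma^n_f/a_n$ and $\widehat\Gamma^n/a_n$ are exponentially equivalent. So it is enough to treat the latter \cite[Theorem 4.2.13]{DZ}.

\subsection{Exponential tightness}
The paths that vanish at zero and have $\frac13$-H\"older seminorm at most $r$ form a compact subset of $C([0,T],\R)$. By \eqref{holder}, $\widehat\Gamma^n/a_n$ lies outside this set with probability at most $Ce^{-a_n^2r^2/C}$. Thus the sequence is exponentially tight at speed $a_n^2$.

\subsection{Finite dimensional bounds}
Fix $0\le t_1<\dots<t_j\le T$. By Proposition \ref{prop laplace}, the scaled logarithmic moment generating function of $(\widehat\Gamma^n(t_i)/a_n)_{i\le j}$ converges to $\xi\mapsto\frac12V(\sum_i\xi_i\mathbf 1_{[0,t_i]})$. This quadratic form is finite and differentiable on $\R^j$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the upper and lower bounds at speed $a_n^2$, with rate function
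\[
\mathcal I_{t_1,\dots,t_j}(\gamma)=\sup_{\xi\in\R^j}\Big\{\sum_i\xi_i\gamma(t_i)-\frac12V\Big(\sum_i\xi_i\mathbf 1_{[0,t_i]}\Big)\Big\}.
\]

\subsection{Proof of Theorem \ref{thm mdp}}
The Dawson--G\"artner theorem yields the deviation principle in the topology of pointwise convergence, and exponential tightness transfers it to the uniform topology \cite[Theorem 4.6.1 and Corollary 4.2.6]{DZ}. The rate function is good. It is the supremum of $\mathcal I_{t_1,\dots,t_j}$ over all finite sets of times, which equals $\mathcal I$.

Let $d\ge2$, and write $\sigma^2(s)=\sigma_f^2(\rho(s,0))$. If $\mathcal I(\gamma)<\infty$, then $|\int\theta\,d\gamma|^2\le2\mathcal I(\gamma)V(\theta)$ for all step functions $\theta$. By the Riesz representation theorem, $d\gamma=\phi\,\sigma^2ds$ for some $\phi\in L^2(\sigma^2ds)$. Conversely, for any such $\gamma$, density of step functions gives $\mathcal I(\gamma)=\frac12\int\phi^2\sigma^2ds$. This is the stated formula. \qed

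\appendix

\section{Calculations}

We use the local limit theorem in the following form, which is immediate from the Fourier series of $p_t$. For fixed $t>0$, uniformly in $x$,
\[
n^dp_t(x)-\mathsf p_t(x/n)\to0,\qquad n^{d+1}\big[p_t(x+e_i)-p_t(x)\big]-\partial_i\mathsf p_t(x/n)\to0 .
\]

\subsection{Proof of Lemma \ref{lem loceq}(i)}\label{app m}
By Duhamel's formula, $m_t=p_tm_0+\int_0^tp_{t-s}\bar h(m_s)ds$. So \eqref{hk} and \eqref{ints} give
\[
|\nabla_bm_t|\le C\ell_t^{-1}+C\int_0^t\ell_{t-s}^{-1}ds\le C\ell_t^{-1}.
\]
In particular, $\bar h_x(m_s)=F(m_s(x))+O(\ell_s^{-1})$. By \eqref{init} and the local limit theorem, $p_tm_0(x)-\mathsf p_t*\rho_0(x/n)\to0$ uniformly in $x$, for each $t>0$. Let $\mathfrak e(t)=\limsup_n\max_x|m_t(x)-\rho(t,x/n)|$. Comparing with the mild equation for $\rho$ and using Fatou's lemma, we get $\mathfrak e(t)\le C\int_0^t\mathfrak e(s)ds$ for $t>0$. Hence $\mathfrak e(t)=0$.

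\subsection{Proof of \eqref{Hbound} and \eqref{Hconv}}\label{app H}
Write $\mathcal A_rH(x)=\sum_y\partial_x\bar h_y(m_r)H(y)$. This operator has finite range and bounded coefficients. The mild form of \eqref{Hdisc} is
\begin{equation}\label{Hmild}
H_s(x)=\int_s^T\Big\{\theta(r)\sum_{a\in\Lambda}\partial_a\bar f(m_r)\,np_{r-s}(x-a)+p_{r-s}(\mathcal A_rH_r)(x)\Big\}dr .
\end{equation}
Since $np_t\le Ct^{-1/2}$, Gr\"onwall's inequality gives $|H|\le C$. Then, by \eqref{hk},
\[
n|\nabla_bH_s|\le C\int_0^T\big(n^2\ell_t^{-1}w_t(x)+t^{-1/2}\big)dt\le C\int_1^{Cn}\frac{\ell^2\,d\ell}{(\ell+|x|)^3}+C .
\]
This proves \eqref{Hbound}.

At a constant profile $\rho$, translation invariance gives $\sum_y\partial_x\bar h_y=F'(\rho)$. So, for $r>0$, Lemma \ref{lem loceq}(i) and \eqref{Hbound} imply that, uniformly in $x$,
\[
\mathcal A_rH_r(x)=F'(\rho(r,x/n))H_r(x)+o(1),\qquad\sum_a\partial_a\bar f(m_r)\to\varphi_f'(\rho(r,0)).
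\]
Compare \eqref{Hmild} with \eqref{Hcont}. The local limit theorem, Fatou's lemma and Gr\"onwall's inequality give the first limit in \eqref{Hconv}, as in Appendix \ref{app m}.

For the second limit, apply $n\nabla_b$ to \eqref{Hmild} at $x=\lfloor nu\rfloor$, $u\ne0$. For each $r>s$, the integrand converges to the $u$-derivative of the integrand in \eqref{Hcont}. By \eqref{hk}, for large $n$ it is bounded by $C|u|^{-3}+C(r-s)^{-1/2}$. Dominated convergence completes the proof.

\end{document}
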